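\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[text={17cm,24.5cm},centering]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal F}
\newcommand{\om}{\omega}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{\textbf{Excited state R\'enyi entropy and subsystem distance in two-dimensional non-compact bosonic theory:\\ arbitrary index and finite momentum corrections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the single-particle states of the gapless harmonic chain, which in the continuum limit are created by the current of the free boson and its derivatives. For an interval covering a fraction $x$ of the chain, we prove that the excess R\'enyi entropy approaches the universal quasiparticle value at large momentum $k$ for every real index $n>0$, and we determine its $1/k$ correction. The correction to the entanglement entropy is $-\frac{1}{4\pi^2k}\log^2\frac{x}{1-x}$. The derivation uses no analytic continuation in $n$, and its error bounds do not depend on the lattice cutoff. We also prove that the trace distance from the ground state tends to $x$ and has no $1/k$ correction. Finally, for the second R\'enyi entropy and the second Schatten distance from the ground state we obtain closed forms in Legendre polynomials that hold at every $k$.
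\end{abstract}

\tableofcontents

\section{Introduction}

A quasiparticle changes the entanglement of a many-body ground state by a finite amount, even when the ground state entanglement diverges in the continuum limit. Let $\rho_{A,G}$ and $\rho_{A,k}$ be the reduced density matrices (RDMs) of a subsystem $A$ in the ground state and in the state with one quasiparticle of momentum $k$. The change of the R\'enyi entropy is
\begin{equation}
S^{(n)}_{A,k}-S^{(n)}_{A,G}=-\frac{1}{n-1}\log\cF^{(n)}_{A,k},\qquad
\cF^{(n)}_{A,k}=\frac{\tr\rho_{A,k}^n}{\tr\rho_{A,G}^n},
\end{equation}
and at $n=1$ it becomes the change of the entanglement entropy $S_A=-\tr\rho_A\log\rho_A$. One can also compare the two RDMs through the Schatten distance
\begin{equation}
D_n(\rho_{A,G},\rho_{A,k})=\Big(\frac{\tr|\rho_{A,G}-\rho_{A,k}|^n}{2\tr\rho_{A,G}^n}\Big)^{1/n},
\end{equation}
which for $n=1$ is the trace distance. If $A$ covers a fraction $x$ of the system and $y=1-x$, the quasiparticle picture predicts $\cF^{(n)}_{A,k}=x^n+y^n$. This universal result was first derived for gapped systems \cite{Pizorn,CDDS,Mazenc}.

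In the two-dimensional free massless non-compact bosonic theory, which is a conformal field theory (CFT), the answer depends on the integer $k$. For $k=1$ it is known for all $n$ \cite{ABS,ELC}. Zhang and Rajabpour \cite{ZR1} computed $\cF^{(2)}_{A,k}$ for $k\le14$, matched it numerically to the harmonic chain, and conjectured that it tends to $x^2+y^2$. They later treated $n=3,4$ at low levels \cite{ZR2}, found corrections for several particles with close momenta \cite{ZRcorr}, and stated the large momentum values of the entropies and of the trace distance as general conjectures \cite{ZRmagnon,ZRdist}. In the coupled bosonic chain their checks were limited to integer $n\ge2$. Other work on descendant states gives the second R\'enyi entropy \cite{TOP,BB}, at arbitrary level in the form of iterated derivatives \cite{MCK}, or the short interval expansion of the entanglement entropy \cite{CD}. There are also rigorous upper bounds on the entanglement \cite{ASS} and the relative entropy \cite{FS} of single-particle states. To our knowledge, the large momentum limits of the entanglement entropy and the trace distance have not been proved in the massless theory, and the leading correction has not been found. The difficulty is that the states are not Gaussian and that the usual continuity bounds for the entropy diverge with the cutoff.

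In this paper we prove the single-particle conjectures and go one order further in $1/k$. We take an interval of $\ell$ sites in a periodic harmonic chain with $L$ sites and mass $m>0$. The scaling limit is $L\to\infty$, $\ell/L\to x\in(0,1)$, $mL\to0$ at fixed $k$. After this limit we obtain, for $k\to\infty$ and every real $n>0$,
\begin{align}
\cF^{(n)}_{A,k}&=x^n+y^n+\frac{C_n(x)}{k}+O(k^{-1-\gamma}),\qquad \gamma=\min\Big(\frac13,\frac1n\Big),\label{mainF}\\
S_{A,k}-S_{A,G}&=-x\log x-y\log y-\frac{1}{4\pi^2k}\log^2\frac xy+O(k^{-4/3}),\label{mainS}\\
D_1(\rho_{A,G},\rho_{A,k})&=x+O(k^{-3/2}\log^2k).\label{mainD}
\end{align}
With $q=\ep^{-2\pi\om}$, the coefficient is
\begin{equation}\label{Phi}
C_n(x)=\frac n\pi\int_{-\infty}^{\infty}\Phi_n(\om;x)\,\dd\om,\qquad
\Phi_n(\om;x)=\frac{x^n-y^nq^n}{x-yq}\,\frac{1-q}{1-q^n}-\frac{x^{n-1}+y^{n-1}q}{1+q}.
\end{equation}
We do not assume that the lattice quantities converge in the scaling limit: the three formulas hold for both their upper and their lower limits. The implied constants depend only on $n$ and $x$. For $n=2$ we prove convergence and give the exact result at every $k$. We find $C_2=0$, so the $1/k$ correction cannot be seen in the second R\'enyi entropy.

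The rest of the paper has the following plan. Section~\ref{secMod} writes the states in the modes that diagonalize $\rho_{A,G}$. Section~\ref{secID} identifies the scaling limit of these modes. Section~\ref{secRenyi} treats the entropies, Section~\ref{secDist} treats the distances, and Section~\ref{secCon} concludes. Three technical estimates are proved in Appendices~\ref{appLimit}, \ref{appWave} and \ref{appTrace}.

\section{Modular basics: ground and single-particle states}\label{secMod}

The Hamiltonian and the spectrum of the chain are
\begin{equation}
H=\frac12\sum_{j=1}^L\big[\pi_j^2+m^2\phi_j^2+(\phi_j-\phi_{j+1})^2\big],\qquad
\varepsilon_k=\sqrt{m^2+4\sin^2\frac{\pi k}{L}}.
\end{equation}
We write $|G\rangle$ for the ground state, $|k\rangle$ for the single-particle state, and $B$ for the complement of $A$. By reflection symmetry we may take $k>0$.

After separate Bogoliubov transformations in $A$ and $B$, a pure Gaussian state is a product of two-mode squeezed states and vacuum modes \cite{BR}. Thus
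\begin{equation}
|G\rangle\propto\exp\Big(\sum_{j>0}\sqrt{q_j}\,a_j^\dagger\tilde a_j^\dagger\Big)|0\rangle,\qquad
\rho_{A,G}\propto\prod_{j>0}q_j^{a_j^\dagger a_j},\qquad q_j=\ep^{-2\pi\om_j}<1,
\end{equation}
with $a_j$ in $A$ and $\tilde a_j$ in $B$. An unentangled mode is given a fictitious partner and $q_j=0$. At fixed $L$ the entropies and distances are continuous in the $q_j$, so we may assume $q_j>0$ when estimating them.

The vectors $|j)=\sqrt{1-q_j}\,a_j^\dagger|G\rangle$ and $|{-j})=\sqrt{1-q_j}\,\tilde a_j^\dagger|G\rangle$ are an orthonormal single-particle basis. We set $\om_{-j}=-\om_j$, $q_{-j}=1/q_j$, $a_{-j}^\dagger=a_j$, and $\psi_j=(j|k\rangle$. The distribution of the modular frequency in the state $|k\rangle$ is the probability measure
\begin{equation}
\mu=\sum_j|\psi_j|^2\delta_{\om_j},
\end{equation}
where unrestricted sums run over both signs of $j$. The case of a single frequency was solved in \cite{BP}.

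We regard vectors of the total system as operators on the Hilbert space of $A$. Then $|G\rangle$ becomes $\Omega=\rho_{A,G}^{1/2}$, and $\tilde a_j^\dagger|G\rangle$ becomes $\Omega a_j$. For a real function $f(\om)$ define the field
\begin{equation}\label{Xf}
X[f]=\sum_jf(\om_j)\psi_j|1-q_j|^{1/2}a_j^\dagger,\qquad \Omega X[f]=X[\sqrt q\,f]\,\Omega .
\end{equation}
With $X=X[1]$, the state $|k\rangle$ becomes $\Psi=X\Omega$, and $\rho_{A,k}=\Psi\Psi^\dagger$.

The state $\ev{\cdots}_n=\tr(\rho_{A,G}^n\cdots)/\tr\rho_{A,G}^n$ is Gaussian for every real $n>0$. Its contractions are
\begin{gather}
\ev{X[f]^\dagger X[g]}_n=\int fg\,\frac{1-q}{1-q^n}\,\dd\mu,\qquad
\ev{X[g]X[f]^\dagger}_n=\int fg\,q^n\frac{1-q}{1-q^n}\,\dd\mu,\nonumber\\
\ev{X[f]X[g]}_n=\sum_j\psi_j\psi_{-j}f(-\om_j)g(\om_j)\,q_j^{-1/2}\frac{1-q_j}{1-q_j^n}.\label{contr}
\end{gather}
We define the \emph{size} of a field $\sum_{j>0}(c_ja_j^\dagger+d_ja_j)$ as the square root of $\sum_{j>0}(|c_j|^2+|d_j|^2)/(1-q_j)$. For $X[f]$ the squared size is $\int f^2\max(1,q)\,\dd\mu$. If $Z$ and $Z'$ are monomials in fields, Wick's theorem and the Cauchy--Schwarz inequality bound $\ev{Z}_n$ and $\tr(Z\Omega Z'\Omega)$ by a constant times the product of the sizes. The constant depends only on $n$ and the degree. This is why our estimates will be independent of $L$.

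Two contractions appear repeatedly:
\begin{equation}\label{pM}
p=\int\frac{\dd\mu}{1+q},\qquad M=\sum_j\frac{\psi_j\psi_{-j}}{2\cosh\pi\om_j}.
\end{equation}
For instance, Wick's theorem gives
\begin{equation}\label{n2}
\cF^{(2)}_{A,k}=p^2+(1-p)^2+|M|^2,\qquad \frac{\tr(\rho_{A,G}\rho_{A,k})}{\tr\rho_{A,G}^2}=1-p.
\end{equation}

To find $\mu$ and $M$ without diagonalizing the RDM, we use the description of modular data by real subspaces \cite{RvD}. Hermitian linear fields in $A$, acting on $|G\rangle$, span a real subspace of the single-particle space. One basis, orthonormal for the real part of the scalar product, consists of the vectors
\[
e=\frac{\eta|j)+\bar\eta\sqrt{q_j}\,|{-j})}{\sqrt{1+q_j}},\qquad \eta=1,\ii .
\]
In position space the same subspace is $\varepsilon^{-1/2}\mathbb R^A\oplus\ii\,\varepsilon^{1/2}\mathbb R^A$, where $\varepsilon$ is the circulant matrix with eigenvalues $\varepsilon_k$. Let $E_A$ and $E_B$ be the orthogonal projectors on $\varepsilon^{1/2}\mathbb C^A$ and $\varepsilon^{1/2}\mathbb C^B$. Then $1-E_B$ projects on $\varepsilon^{-1/2}\mathbb C^A$. The sums $\sum_e ee^\dagger$ and $\sum_e e\otimes e$ do not depend on the real orthonormal basis. Evaluating them in both descriptions gives
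\begin{equation}\label{proj}
\sum_j\frac{|j)(j|}{1+q_j}=\frac12(1+E_A-E_B),\qquad |M|=\frac12\big|\langle-k|1-E_A-E_B|k\rangle\big|.
\end{equation}

\section{Identification of CFT and harmonic chain modes}\label{secID}

Set $\theta=\pi x$ and place the chain on the unit circle, so that $A$ becomes the arc $|\arg z|<\theta$. The single-particle space of the massless theory consists of the harmonic functions $g$ on the disc, modulo constants, with squared norm $\frac1{2\pi}\int|\nabla g|^2$. The states $|k\rangle$ and $|{-k}\rangle$ are $z^k/\sqrt k$ and $\bar z^k/\sqrt k$. They are the CFT states created by $\partial^{k-1}J$ and $\bar\partial^{k-1}\bar J$ \cite{ZR1}. In Appendix~\ref{appLimit} we show that $E_A$ converges strongly in the scaling limit to the projector on the functions vanishing on $B$, and likewise for $E_B$.

The conformal map
\begin{equation}
s(z)=\log\frac{1-z\ep^{\ii\theta}}{1-z\ep^{-\ii\theta}}+\ii\Big(\frac\pi2-\theta\Big)
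\end{equation}
sends the disc to the strip $|\im s|<\pi/2$ and $A$ to its lower edge. It preserves the norm. By Fourier transformation along the strip, the functions
\begin{equation}
e^+_\om=\frac{\ep^{\ii\om s}}{N_\om},\qquad e^-_\om=\frac{\ep^{\ii\om\bar s}}{N_\om},\qquad N_\om=\operatorname{sgn}(\om)\sqrt{2\om\sinh\pi\om}
\end{equation}
form a delta-normalized basis. The combination $e^+_\om-\sqrt q\,e^-_\om$ vanishes on $B$, and $\sqrt q\,e^+_\om-e^-_\om$ vanishes on $A$. At each $\om$ the limiting projectors therefore satisfy
\begin{equation}\label{limproj}
\frac12(1+E_A-E_B)=\frac1{1+q}\mat{1&0\\0&q},\qquad
\frac12(1-E_A-E_B)=\frac{1}{2\cosh\pi\om}\mat{0&1\\1&0}.
\end{equation}
This agrees with the known geometric modular flow of a conformal field \cite{HL}.

We expand $e^+_\om=\text{const}+\sum_{k\ge1}h_k(\om)z^k/\sqrt k$, or equivalently
\begin{equation}\label{gen}
\sum_{k\ge1}\sqrt k\,h_k(\om)z^{k-1}=\frac{2\sin\theta}{1-2z\cos\theta+z^2}\sqrt{\frac{\om}{2\sinh\pi\om}}\;\ep^{\ii\om s(z)}.
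\end{equation}
The real function $h_k$ is the wave function of $|k\rangle$ in modular frequency. It is a Meixner--Pollaczek polynomial times the square root of its weight, as is familiar from the discrete series of $SU(1,1)$ \cite{KV}.

Strong convergence of bounded self-adjoint operators implies weak convergence of their spectral measures. From \eqref{proj} and \eqref{limproj} we conclude that in the scaling limit
\begin{equation}\label{limit}
\dd\mu\to h_k(\om)^2\dd\om,\qquad
p\to p_k=\int\frac{h_k(\om)^2}{1+q}\dd\om,\qquad
|M|\to|M_k|,\quad M_k=\int\frac{h_k(\om)h_k(-\om)}{2\cosh\pi\om}\dd\om .
\end{equation}

\section{R\'enyi entropy}\label{secRenyi}

We first evaluate the limiting quantities \eqref{limit} in the bosonic theory. We then express the lattice entropies at arbitrary index through $\mu$ and combine the two calculations.

\subsection{Massless bosonic theory}

Write $c=\cos\theta$, $s_\pm=s(z_1)\pm s(z_2)$, and
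\begin{equation}
R=\prod_{i=1,2}\sqrt{1-2cz_i+z_i^2},\qquad
U=1+z_1z_2-c(z_1+z_2),\qquad V=c(1+z_1z_2)-z_1-z_2 .
\end{equation}
The definition of $s$ gives $\sinh\frac{s_+}2=\ii V/R$ and $\cosh\frac{s_-}2=U/R$, and one checks
\begin{equation}\label{R2}
R^2=V^2+(1-c^2)(1-z_1z_2)^2=U^2+(1-c^2)(z_1-z_2)^2 .
\end{equation}
We multiply two copies of \eqref{gen} and use the integrals
\[
\int\frac{\om\,\ep^{\ii\om s}\dd\om}{2\cosh\pi\om}=\frac{\ii\sinh(s/2)}{4\cosh^2(s/2)},\qquad
\int\frac{\om\,\ep^{\ii\om s}\dd\om}{2\sinh2\pi\om}=\frac1{16\cosh^2(s/4)}.
\]
It follows that $k(1-2p_k)$ and $kM_k$ are the coefficients of $(z_1z_2)^{k-1}$ in
\begin{equation}
G_1=\frac{V}{(1-z_1z_2)^2R},\qquad G_2=\frac{1-U/R}{2(z_1-z_2)^2},
\end{equation}
respectively. By \eqref{R2} the derivatives are $\partial_cG_1=U/R^3$ and $\partial_cG_2=-V/(2R^3)$. The Legendre polynomials $P_k=P_k(c)$ obey
\[
(1-2cz+z^2)^{-3/2}=\sum_{k\ge1}P_k'z^{k-1},\qquad cP_k'-P_{k-1}'=kP_k,\qquad P_k'-cP_{k-1}'=kP_{k-1}.
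\]
Hence
\begin{equation}\label{dp}
\partial_cp_k=-\frac k2\,\frac{P_k^2+P_{k-1}^2-2cP_kP_{k-1}}{1-c^2},\qquad
\partial_cM_k=\frac12(P_{k-1}P_{k-1}'-P_kP_k').
\end{equation}
At $c=1$ we have $G_1=(1-z_1z_2)^{-2}$ and $G_2=0$, so $p_k=M_k=0$ there. Integrating \eqref{dp} and using \eqref{n2}, we obtain for every $k\ge1$
\begin{gather}
\cF^{(2)}_{A,k}=p_k^2+(1-p_k)^2+M_k^2,\qquad
M_k=\frac14\big[P_{k-1}(\cos\pi x)^2-P_k(\cos\pi x)^2\big],\nonumber\\
p_k=\frac k2\int_{\cos\pi x}^1\frac{P_k(t)^2+P_{k-1}(t)^2-2tP_k(t)P_{k-1}(t)}{1-t^2}\,\dd t.\label{closed}
\end{gather}
For $k=1$ this is $(3+c^2)^2/16$. At $x=\frac12$ it equals $\frac12+\frac1{256}$ for $k=2,3$ and $\frac12+\frac{81}{65536}$ for $k=4$. These values agree with the list in \cite{ZR1}.

We turn to large $k$. The two-term Stieltjes expansion \cite{Szego}, which is uniform on compact subsets of $0<\theta<\pi$, can be written as
\[
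P_l(\cos\theta)=\sqrt{\frac{2}{\pi(l+\frac12)\sin\theta}}\Big[\cos\Big((l+\tfrac12)\theta-\frac\pi4-\frac{\cot\theta}{8l}\Big)+O(l^{-2})\Big].
\]
Substituting it in \eqref{dp} gives
\[
\partial_\theta p_k=\frac1\pi\Big(1-\frac{\cos2k\theta}{2k\sin\theta}\Big)+O(k^{-2}).
\]
At $c=0$ the function $G_1$ is odd under $z_i\to-z_i$, so $p_k=\frac12$ there. We integrate from $\theta=\frac\pi2$, treating the oscillating term by parts, and find
\begin{equation}\label{pk}
p_k=x+O(k^{-2}).
\end{equation}
Since $M_k=O(1/k)$, we have $\cF^{(2)}_{A,k}=x^2+y^2+O(k^{-2})$. This proves the conjecture of \cite{ZR1}.

For other indices we need the wave function itself. Put $\Lambda=\log^2k$. In Appendix~\ref{appWave} we show that for $|\om|\le\Lambda$
\begin{equation}\label{wave}
h_k(\om)=\sqrt{\frac2{\pi k}}\Big[\sin\vartheta+O\Big(\frac{(1+|\om|)^3}{k}\Big)\Big],\qquad
\vartheta=k\theta-\om\log(2k\sin\theta)+\arg\Gamma(1+\ii\om).
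\end{equation}
Suppose that $f(\om)$ is analytic and decays exponentially in the strip $|\im\om|\le\gamma/2$. We use $2\sin^2\vartheta=1-\re\ep^{2\ii\vartheta}$, where
\[
\ep^{2\ii\vartheta}=\ep^{2\ii k\theta}(2k\sin\theta)^{-2\ii\om}\,\frac{\Gamma(1+\ii\om)}{\Gamma(1-\ii\om)}.
\]
Shifting the contour of the oscillating term to $\im\om=-\gamma/2$ gives, for $f$ real on the real axis,
\begin{equation}\label{flat}
\int f\,h_k^2\,\dd\om=\frac1{\pi k}\int f\,\dd\om+O(k^{-1-\gamma}).
\end{equation}
Thus modular frequencies of order one occur with mean density $1/(\pi k)$.

\subsection{Harmonic chain}\label{secChain}

We return to finite $L$. Let $k$ be large and put $\Delta=k^{-1/3}$. By \eqref{limit}, \eqref{pk} and \eqref{wave}, the following holds sufficiently close to the scaling limit:
\begin{equation}\label{hyp}
\begin{gathered}
p\text{ is bounded away from $0$ and $1$, and}\\
\mu(I)\le\Delta/k\text{ for each interval }I\subset[-\Lambda,\Lambda]\text{ of length }\Delta .
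\end{gathered}
\end{equation}
Until the last step we use no other property of $\mu$. We call a quantity \emph{negligible} if it is smaller than every power of $1/k$, uniformly in $L$.

Our tool is a matrix estimate proved in Appendix~\ref{appTrace}. Let $\sigma>0$, $W=1+w\ge0$ and $W'=1+w'\ge0$ satisfy
\begin{equation}\label{moments}
\tr\sigma^n=O(1),\qquad \tr\sigma^n(w^{2r}+w'^{2r})=O(\delta^{2r}),\quad r=1,2,\dots,
\end{equation}
with $\delta\le1$, and let $\rho=W^{1/2}\sigma^{1/2}W'\sigma^{1/2}W^{1/2}$. Then, with constants independent of the dimension,
\begin{align}
\tr\rho^n&=\tr\sigma^n[1+n(w+w')]+O(\delta^2) &&(n\ne1),\label{lemA}\\
-\tr\rho\log\rho&=-\re\tr(W\sigma^{1/2}W'\sigma^{1/2}\log\sigma)-\tr\sigma(w+w')+O(\delta^2)&&(n=1).\label{lemB}
\end{align}
If $\Psi=Y\sigma^{1/2}Y'$, then $\rho_{A,k}$ has the same nonzero spectrum as $\rho$ with $W=Y^\dagger Y$ and $W'=Y'Y'^\dagger$. We will construct an exact factorization of this form with $\delta=k^{-2/3}$.

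\paragraph{Factorization.}
We first separate the high frequencies. Define
\begin{gather}
u=\int_{\om>\Lambda}(1-q)\,\dd\mu,\qquad v=\int_{\om<-\Lambda}(1-q^{-1})\,\dd\mu,\nonumber\\
\alpha^\dagger=\frac{X[1_{\om>\Lambda}]}{\sqrt u},\qquad \beta=\frac{X[q^{-1/2}1_{\om<-\Lambda}]}{\sqrt v}.
\end{gather}
Both $\alpha$ and $\beta$ are combinations of annihilation operators with $\om_j>\Lambda$. They have size $O(1)$ and satisfy $[\alpha,\alpha^\dagger]=[\beta,\beta^\dagger]=1$. With $\chi$ the indicator function of $[-\Lambda,\Lambda]$,
\begin{equation}\label{split}
\Psi=\sqrt u\,\alpha^\dagger\Omega+\sqrt v\,\Omega\beta+X[\chi]\Omega .
\end{equation}
Up to negligible terms,
\begin{equation}\label{uv}
u=p-\int\frac{\chi\,\dd\mu}{1+q},\qquad v=1-p-\int\frac{q\chi\,\dd\mu}{1+q},
\end{equation}
and both integrals are $O(\Lambda/k)$.

Next we move the low frequency term into factors that are unitary to first order, in the manner of a Schrieffer--Wolff transformation \cite{SW}. This cannot be done at the resonant frequency $\om_0=O(1)$ where $u=vq$. Let $\chi_0$ be the indicator function of $|\om-\om_0|<\Delta$, put $\chi_1=\chi-\chi_0$, and define
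\begin{equation}
\xi=X\Big[\frac{\sqrt u\,\chi_1}{u-vq}\Big],\qquad
\xi'=-X\Big[\frac{\sqrt{vq}\,\chi_1}{u-vq}\Big],\qquad \zeta=\frac{X[\chi_0]}{\sqrt u}.
\end{equation}
By \eqref{hyp} the squared sizes of $\xi$ and $\xi'$ are at most a constant times
\[
\int\chi_1\big(1+|\om-\om_0|^{-2}\big)\dd\mu=O\Big(\frac{\Lambda+\Delta^{-1}}{k}\Big)=O(\delta),
\]
and the squared size of $\zeta$ is $O(\Delta/k)=O(\delta^2)$. Equation \eqref{Xf} gives
\begin{equation}\label{two}
\sqrt u\,(\xi+\zeta)\Omega+\sqrt v\,\Omega\xi'=X[\chi]\Omega,\qquad
\sqrt v\,\xi^\dagger\Omega+\sqrt u\,\Omega\xi'^\dagger=0 .
\end{equation}
Introduce the $2\times2$ matrices of operators
\begin{equation}
\Sigma=\mat{\sqrt u\,\Omega&0\\0&\sqrt v\,\Omega},\quad
T=\mat{1&0\\\xi+\zeta&1}\mat{1&-\xi^\dagger\\0&1},\quad
T'=\mat{1&-\xi'^\dagger\\0&1}\mat{1&0\\\xi'&1}.
\end{equation}
In $T\Sigma T'$ the two upper triangular factors cancel by the second identity in \eqref{two}. The first identity and \eqref{split} then give
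\begin{equation}
\Psi=Y_0\Sigma Y_0',\qquad Y_0=(\alpha^\dagger,\,1)\,T,\qquad Y_0'=T'\mat{1\\\beta}.
\end{equation}

Finally we use that the modes $\alpha$ and $\beta$ are almost empty. The fields $\hat\alpha=\Omega^{-1}\alpha\Omega$ and $\hat\beta=\Omega^{-1}\beta\Omega$ have size $O(\kappa^3)$, where $\kappa=\ep^{-\pi\Lambda/3}$ is negligible. With $Q=1-\alpha^\dagger\alpha$ and $Q'=1-\beta^\dagger\beta$ we have
\[
\Sigma=Q\Sigma Q'+\alpha^\dagger\Sigma\hat\alpha Q'+\hat\beta^\dagger\Sigma\beta .
\]
Therefore $\Psi=Y\sigma^{1/2}Y'$ holds exactly with
\begin{equation}\label{fact}
\sigma^{1/2}=\Sigma\oplus\kappa\Sigma\oplus\kappa\Sigma,\qquad
Y=\big(Y_0Q,\ \kappa Y_0\alpha^\dagger,\ \kappa^{-2}Y_0\hat\beta^\dagger\big),\qquad
Y'=\mat{Q'Y_0'\\\kappa^{-2}\hat\alpha Q'Y_0'\\\kappa\beta Y_0'}.
\end{equation}

\paragraph{Moments.}
The second and third blocks of $\sigma^{1/2}$, $Y$ and $Y'$ are each of order $\kappa$. They contribute negligibly to all the Wick sums below. For the first block we note that
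\[
Q\mat{\alpha\alpha^\dagger&\alpha\\\alpha^\dagger&1}Q=1+(\cdots)\alpha,
\]
where the dots denote a matrix of polynomials in fields of size $O(1)$. The analogous identity holds for $\beta$. Since $T$ and $T'$ commute with the high frequency modes, the first blocks of $w$ and $w'$ are
\begin{equation}
w=T^\dagger T-1+(\cdots)\alpha,\qquad w'=T'T'^\dagger-1+(\cdots)\beta .
\end{equation}
For the same reason, the $r$th power of the first expression is $(T^\dagger T-1)^r+(\cdots)\alpha$, and similarly for the second. A term ending in $\alpha$ or $\beta$ has negligible expectation value, because $\ev{\alpha^\dagger\alpha}_n$ and $\ev{\beta^\dagger\beta}_n$ are negligible. Multiplying out the remaining matrices gives
\begin{equation}\label{TT}
T^\dagger T-1=\mat{(\xi+\zeta)^\dagger(\xi+\zeta)&\zeta^\dagger\\\zeta&-\xi\xi^\dagger-\zeta\xi^\dagger-\xi\zeta^\dagger}+\cdots,\qquad
T'T'^\dagger-1=\mat{-\xi'^\dagger\xi'&0\\0&\xi'\xi'^\dagger}+\cdots.
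\end{equation}
The omitted terms are quartic on the diagonal and cubic off the diagonal. In every monomial the product of the sizes is $O(\delta)$. Hence \eqref{moments} holds once $\sigma$ is divided by the number $(\tr\rho_{A,G}^n)^{1/n}$.

\paragraph{Index $n\ne1$.}
Only the diagonal entries of \eqref{TT} enter \eqref{lemA}. The quartic terms and $\zeta^\dagger\zeta$ give $O(\delta^2)$. The terms mixing $\xi$ and $\zeta$ have zero expectation value since $\chi_0\chi_1=0$. Thus $\cF^{(n)}_{A,k}=f_n+O(\delta^2)$, where by \eqref{contr}
\begin{align}
f_n&=u^n\big(1+n\ev{\xi^\dagger\xi-\xi'^\dagger\xi'}_n\big)+v^n\big(1+n\ev{\xi'\xi'^\dagger-\xi\xi^\dagger}_n\big)\nonumber\\
&=u^n+v^n+n\int\chi_1\,\frac{u^n-v^nq^n}{u-vq}\,\frac{1-q}{1-q^n}\,\dd\mu .\label{fn}
\end{align}
The kernel is regular at the resonance. It is bounded and Lipschitz in $(u,v)$, uniformly in $\om$. We may therefore replace $\chi_1$ by $\chi$ at a cost $O(\delta^2)$, and $(u,v)$ by $(p,1-p)$ in the kernel at a cost $O(\Lambda^2/k^2)$. Expanding $u^n+v^n$ with \eqref{uv} produces the subtraction in the definition \eqref{Phi} of $\Phi_n$. Since $\Phi_n$ decays exponentially in $|\om|$, we can then drop $\chi$ and get
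\begin{equation}\label{latF}
\cF^{(n)}_{A,k}=p^n+(1-p)^n+n\int\Phi_n(\om;p)\,\dd\mu+O(k^{-4/3}).
\end{equation}

\paragraph{Index $n=1$.}
We do not differentiate the error term of \eqref{latF}, and use \eqref{lemB} instead. On the first block,
\begin{equation}
-\log\sigma=S_{A,G}+K-\mat{\log u&0\\0&\log v},\qquad
K=\sum_{j>0}2\pi\om_j\big(a_j^\dagger a_j-\ev{a_j^\dagger a_j}_1\big),
\end{equation}
and on the other two blocks one adds $-2\log\kappa$. The divergent constant $S_{A,G}$ multiplies $\tr(W\sigma^{1/2}W'\sigma^{1/2})=\tr\rho_{A,k}=1$, so it separates exactly.

Now consider $\tr(Z\Omega Z'\Omega K)$ for monomials $Z,Z'$. The operator $K$ has no self-contraction, so it joins two fields. The contraction of its $a_j^\dagger$ is at most $\sqrt{q_j}/(1-q_j)$, and that of its $a_j$ is at most $1/(1-q_j)$. The two fields are thus joined by a kernel no larger than
\[
\frac{2\pi\om_j\sqrt{q_j}}{(1-q_j)^2}=\frac{\pi\om_j}{\sinh\pi\om_j}\,\frac1{1-q_j}\le\frac1{1-q_j}.
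\]
Inserting $K$ therefore preserves the bound by the product of the sizes. Terms ending in $\alpha$ or $\beta$ remain negligible, since every contraction of that last field carries at least a factor $\sqrt{q_j}$ or $\om_j\sqrt{q_j}$ with $\om_j>\Lambda$. In particular, the part of \eqref{lemB} that is bilinear in $w,w'$ and does not contain $S_{A,G}$ is $O(\delta^2)$.

In the linear part the same monomials survive as in \eqref{fn}. Using $\ev{KZ}_1=-\partial_n\ev{Z}_n|_{n=1}$, we obtain $S_{A,k}-S_{A,G}=-\partial_nf_n|_{n=1}+O(\delta^2)$. The differentiated kernel is again bounded and Lipschitz, and the previous steps give
\begin{equation}\label{latS}
S_{A,k}-S_{A,G}=-p\log p-(1-p)\log(1-p)-\int\partial_n\Phi_n(\om;p)\big|_{n=1}\dd\mu+O(k^{-4/3}).
\end{equation}

\paragraph{Scaling limit.}
The errors in \eqref{latF} and \eqref{latS} do not depend on $L$ or $m$, so we can insert \eqref{limit} and \eqref{pk}. The function $\Phi_n$ is analytic for $|\im\om|<\min(\frac12,\frac1n)$, and \eqref{flat} applies to it. This proves \eqref{mainF}.

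For the entanglement entropy put $t=\log q$, $\lambda=\log(y/x)$ and $g(t)=t/(1-\ep^{-t})$. Then
\begin{equation}
\partial_n\Phi_n(\om;x)\big|_{n=1}=g(t+\lambda)-g(t)-\frac{\lambda}{1+\ep^{-t}} .
\end{equation}
The function $g(t)-t_+$, with $t_+=\max(t,0)$, is integrable, and $(1+\ep^{-t})^{-1}-1_{t>0}$ is odd. Hence
\begin{equation}
\int\partial_n\Phi_n\big|_{n=1}\dd\om=\frac1{2\pi}\int\big[(t+\lambda)_+-t_+-\lambda1_{t>0}\big]\dd t=\frac{\lambda^2}{4\pi}.
\end{equation}
Together with \eqref{flat} and \eqref{latS} this proves \eqref{mainS}.

For integer $n$ the coefficient is elementary. We expand the first fraction of $\Phi_n$ as a finite geometric sum and use the principal value $\int_0^\infty q^{a-1}\dd q/(1-q^n)=\frac\pi n\cot\frac{\pi a}n$. The result is
\begin{equation}
C_n(x)=\frac{y-x}{2\pi}\sum_{r=1}^{n-1}x^{n-1-r}y^{r-1}\cot\frac{\pi r}n,\qquad
C_2=0,\qquad C_3=-\frac{(1-2x)^2}{2\sqrt3\,\pi}.
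\end{equation}

\section{Schatten and trace distances}\label{secDist}

We give the second Schatten distance exactly in the bosonic theory, and then bound the trace distance from both sides on the lattice.

\subsection{Massless bosonic theory}

From \eqref{n2} and \eqref{limit} we get, for every $k$,
\begin{equation}
D_2(\rho_{A,G},\rho_{A,k})^2=p_k^2+\frac12M_k^2,
\end{equation}
with $p_k$ and $M_k$ as in \eqref{closed}. It follows that $D_2=x+O(k^{-2})$, which proves the limit observed numerically in \cite{ZR1}.

\subsection{Harmonic chain}

We assume \eqref{hyp}, and write $\rho_G=\rho_{A,G}$ and $\ev{\cdots}=\ev{\cdots}_1$. Define
\begin{equation}
Z^\dagger=X\Big[\frac1{1+q}\Big],\qquad Z'=X\Big[\frac{\sqrt q}{1+q}\Big],\qquad
\nu=\int\frac{q\,\dd\mu}{(1+q)^2}=O(1/k).
\end{equation}
By \eqref{contr} we have $\ev{ZX}=p$, $\ev{ZZ^\dagger}=p-\nu$ and $\ev{Z^\dagger Z}=\nu$. The contractions $\ev{Z^\dagger X}$ and $\ev{Z^\dagger Z^\dagger}$ are bounded by $\int\dd\mu/(2\cosh\pi\om)=O(1/k)$.

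For the lower bound we test whether the normalized mode $b=Z/\sqrt{p-2\nu}$ is empty. The projector is $\Pi=\int\frac{\dd^2z}\pi\ep^{-|z|^2/2}\ep^{zb^\dagger-\bar zb}$. Wick's theorem gives
\begin{align}
D_1\ge\ev{\Pi}-\ev{X^\dagger\Pi X}
&=\int\frac{\dd^2z}{\pi}\,\ep^{-|z|^2\ev{bb^\dagger}+\re(z^2\ev{b^\dagger b^\dagger})}\big|z\ev{b^\dagger X}-\bar z\ev{bX}\big|^2\nonumber\\
&=\frac{p^2(p-2\nu)}{(p-\nu)^2}+O(k^{-2})=p+O(k^{-2}).\label{lower}
\end{align}
Here the terms linear in $\ev{b^\dagger b^\dagger}$ or $\ev{b^\dagger X}$ vanish on angular integration.

For the upper bound we use $\Psi=Z^\dagger\Omega+\Omega Z'$ and $\Omega Z'^\dagger=Z\Omega$. With $N=Z^\dagger Z$ they give
\begin{equation}
\rho_{A,k}=Z^\dagger\rho_GZ+N\rho_G+\rho_GN+\Omega Z'Z'^\dagger\Omega .
\end{equation}
Split $Z'=Z_1+Z_2$, where $Z_1$ contains the frequencies $\om<-\Lambda$. Then $Z_1\Omega$ has negligible Hilbert--Schmidt norm, $[Z_1,Z_2^\dagger]=0$, and $Z_2$ has squared size $O(\Lambda/k)$. Put
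\[
d=1-[Z_1,Z_1^\dagger]=p+O(\Lambda/k),\qquad F=Z_2Z_2^\dagger,\qquad \mathcal C=1-N/d .
\]
Up to negligible trace norm, $\Omega Z'Z'^\dagger\Omega-\rho_G=\Omega(F-d)\Omega$. Completing the square, we find to the same accuracy
\begin{equation}
\rho_{A,k}-\rho_G=Z^\dagger\rho_GZ+\mathcal C\Omega(F-d)\Omega\mathcal C+\frac{N\Omega(d-F)\Omega N}{d^2}+\frac{N\Omega F\Omega+\Omega F\Omega N}{d}.
\end{equation}
The distance $D_1$ is the trace of the positive part of this operator. Since $F-d\le F^2/d$ and $d-F\le d$, we have, up to a negligible term,
\begin{equation}
D_1\le\ev{ZZ^\dagger}+\frac1d\Big[\tr(\mathcal C^2\Omega F^2\Omega)+\ev{N^2}+2\sqrt{\ev{N^2}\ev{F^2}}\Big].
\end{equation}
Wick's theorem gives $\ev{N^2}=\nu p+O(k^{-2})$, and both traces containing $F^2$ are $O(\Lambda^2/k^2)$. The terms of first order in $\nu$ cancel, leaving $D_1\le p+O(\Lambda k^{-3/2})$. With \eqref{lower}, \eqref{limit} and \eqref{pk} this proves \eqref{mainD}.

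\section{Conclusion}\label{secCon}

We have proved the universal quasiparticle formulas for the single-particle states of the gapless harmonic chain at every real R\'enyi index, including the entanglement entropy, and for the trace distance from the ground state. We have also found the first correction to the entropies. It comes from the part of the wave function with modular frequency of order one, where the ground state is itself entangled. This part has weight of order $1/k$. Its contribution vanishes at $n=2$ and at $x=\frac12$, and for $x\ne\frac12$ it lowers the entanglement entropy.

The expansions are not uniform as $x\to0$ or $x\to1$, and we do not claim that the exponents of the remainders are optimal. An exact formula at non-integer $n$ and fixed $k\ge2$ remains open, as does the extension to several particles. The lattice formulas \eqref{latF} and \eqref{latS} use only a Gaussian ground state and the condition \eqref{hyp}. Wherever that condition holds for several intervals, a finite mass or higher dimensions, they reduce the problem to finding the single-particle measure $\mu$.

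\appendix

\section{Scaling limit of the projectors}\label{appLimit}

In this appendix we prove the strong convergence of $E_A$ by the method of Mosco \cite{Mosco}. The proof for $E_B$ is identical. Put $\epsilon_l=L\varepsilon_l/2\pi$ for $-L/2<l\le L/2$. Then $2|l|/\pi\le\epsilon_l\le|l|+mL/2\pi$ and $\epsilon_l\to|l|$. The range of $E_A$ consists of the vectors $(\sqrt{\epsilon_l}\,\hat g_l)\in\ell^2(\mathbb Z)$, extended by zero. Here $\hat g_l=L^{-1}\sum_jg_jz_j^{-l}$, the $z_j$ are the sites on the unit circle, and $g$ is supported in $A$. Let $\mathcal V$ be the closure of the set of vectors $(\sqrt{|l|}\,\hat g_l)$ with $g\in C_c^\infty(A)$.

Sampling a function $g\in C_c^\infty(A)$ on the lattice gives vectors in the range of $E_A$ that converge in norm. Hence $E_Af\to f$ for $f\in\mathcal V$.

Conversely, take a bounded sequence of vectors in the ranges of $E_A$. Then $\sum_l|l||\hat g_l|^2$ is bounded. Since $g$ vanishes on $B$, Parseval's identity gives $(1-\ell/L)|\hat g_0|^2\le\sum_{l\ne0}|\hat g_l|^2$, so $\hat g_0$ is bounded too. Along a subsequence $\hat g$ converges in $\ell^2$ to the Fourier coefficients of a function in $H^{1/2}$. Testing against smooth functions shows that this function vanishes on $B$. An $H^{1/2}$ function supported in a closed interval is an $H^{1/2}$ limit of smooth functions supported in the interior \cite[Theorem 3.29]{McLean}. Every weak limit point of the sequence thus lies in $\mathcal V$. For $f\perp\mathcal V$ this gives $\|E_Af\|^2=\ev{f,E_Af}\to0$, which completes the proof.

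\section{Wave function at large momentum}\label{appWave}

In this appendix we derive \eqref{wave}. The function $\ep^{\ii\om s(z)}$ is bounded and analytic in the plane cut along the two rays $z=\ep^{t\mp\ii\theta}$, $t\ge0$. We deform the Cauchy integral for its $k$th Taylor coefficient onto the cuts. The two contributions are complex conjugates. Using $|\Gamma(1+\ii\om)|^2=\pi\om/\sinh\pi\om$, we get
\begin{gather}
h_k(\om)=\frac{\sqrt{2k/\pi}}{|\Gamma(1+\ii\om)|}\im\Big[\ep^{\ii k\theta}(2\sin\theta)^{-\ii\om}\int_0^\infty\ep^{-kt}\,t^{\ii\om}\,\ep^{\ii\om r(t)}\dd t\Big],\nonumber\\
r(t)=\log\frac{(1-\ep^{-t})(1-\ep^{2\ii\theta})}{t\,(1-\ep^{2\ii\theta-t})}.
\end{gather}
If $\ep^{\ii\om r}$ is replaced by $1$, the integral equals $\Gamma(1+\ii\om)k^{-1-\ii\om}$, which gives the main term.

To bound the difference, put $a=1+|\om|$. In $\re t>0$ the function $r$ is analytic, has bounded imaginary part, and is $O(t)$ near the origin. Hence $|\ep^{\ii\om r}-1|\le Ca|t|\ep^{Ca|t|}$ there, with $C$ depending only on $\theta$. We rotate the ray of integration to $\arg t=\operatorname{sgn}(\om)(\frac\pi2-\frac1a)$. On the new ray
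\[
|t^{\ii\om}|\le\ep^{1-\pi|\om|/2}\le\ep\,|\Gamma(1+\ii\om)|,\qquad |\ep^{-kt}|\le\ep^{-k|t|/2a}.
\]
For $|\om|\le\Lambda$ and large $k$, the error in the integral is therefore $O(|\Gamma(1+\ii\om)|\,a^3/k^2)$, as required.

\section{Proof of the trace estimates}\label{appTrace}

In this appendix we prove \eqref{lemA} and \eqref{lemB}. It suffices to treat finite matrices. Indeed, in \eqref{fact} we may cut off the occupation numbers in $\sigma$ and compress $W,W'$ accordingly. At fixed $L$ all traces converge as the cutoff is removed, because $Y,Y'$ are polynomials and $\sigma$ decays exponentially. By continuity we may also take $W,W'>0$.

We use the Araki--Lieb--Thirring inequality \cite{Araki}: for positive matrices $Z_1,Z_2$,
\begin{equation}\label{ALT}
\tr\big(Z_1^{1/2}Z_2Z_1^{1/2}\big)^r\le\tr Z_1^rZ_2^r\qquad(r\ge1),
\end{equation}
with the opposite inequality for $0<r\le1$. We write $\|\cdot\|_r$ for the Schatten (quasi-)norms and set $\tau=\sigma^{1/2}W'\sigma^{1/2}$. Then $\rho$ has the same spectrum as $\tau^{1/2}W\tau^{1/2}$.

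\paragraph{Moments in $\tau$.}
For $Z\ge0$ and $r=\max(4n,2)$ we have
\[
\|Z\sigma^{1/4}\|_{4n}=O\big((\tr\sigma^nZ^r)^{1/r}\big).
\]
For $n\ge\frac12$ this is \eqref{ALT}. For $n<\frac12$ it is H\"older's inequality applied to $Z\sigma^{n/2}\cdot\sigma^{1/4-n/2}$. By H\"older's inequality and \eqref{moments}, it follows that $\||w|^a\sigma^{1/2}W'^{1/2}\|_{2n}=O(\delta^a)$ for all $a\ge0$. Moreover,
\[
\tr\tau^nZ\le\|\tau\|_n^{n-1}\|Z^{1/2}\sigma^{1/2}W'^{1/2}\|_{2n}^2\quad(n\ge1),\qquad
\tr\tau^nZ\le\|Z^{1/2n}\sigma^{1/2}W'^{1/2}\|_{2n}^{2n}\quad(n<1),
\]
by H\"older's inequality and by \eqref{ALT}, respectively. In both cases
\begin{equation}\label{taumom}
\tr\tau^n|w|^a=O(\delta^a).
\end{equation}

\paragraph{The case $n\ne1$.}
Let $b(t)=[t^n-1-n(t-1)]/(n-1)$. This function is strictly convex with a double zero at $t=1$. Comparing the behavior at $0$, $1$ and $\infty$ shows that, for some positive constants $c_1,c_2$,
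\begin{equation}\label{bbound}
c_1(t^{n/2}-1)^2\le b(t)\le c_2\big(|t-1|^2+|t-1|^{n+2}\big),\qquad t\ge0 .
\end{equation}
Let $\tau_i,\sigma_j$ be the eigenvalues of $\tau,\sigma$, let $o_{ij}$ be the squared overlaps of their eigenvectors, and put $t_{ij}=\tau_i/\sigma_j$. We form the quasi-entropy \cite{Petz} associated with $b$:
\begin{equation}\label{sand1}
0\le\sum_{ij}o_{ij}\sigma_j^n\,b(t_{ij})=\frac{\tr\tau^n-\tr\sigma^n(1+nw')}{n-1}\le\tr\sigma^nb(W')=O(\delta^2).
\end{equation}
The upper bound follows from \eqref{ALT} for either sign of $n-1$. The same argument with $(\tau,W)$ in place of $(\sigma,W')$, together with \eqref{taumom}, gives
\begin{equation}\label{sand2}
0\le\frac{\tr\rho^n-\tr\tau^n(1+nw)}{n-1}\le\tr\tau^nb(W)=O(\delta^2).
\end{equation}
By \eqref{bbound} and \eqref{sand1}, $\|\tau^{n/2}-\sigma^{n/2}\|_2^2=\sum_{ij}o_{ij}\sigma_j^n(t_{ij}^{n/2}-1)^2=O(\delta^2)$. Consequently
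\[
|\tr w(\tau^n-\sigma^n)|\le\|\tau^{n/2}-\sigma^{n/2}\|_2\big(\|w\tau^{n/2}\|_2+\|w\sigma^{n/2}\|_2\big)=O(\delta^2).
\]
Combining this with \eqref{sand1} and \eqref{sand2} proves \eqref{lemA}.

\paragraph{The case $n=1$.}
The inequalities in \eqref{sand1} and \eqref{sand2} hold for all $n\ne1$, and for fixed matrices we may let $n\to1$ in them. Then $b(t)$ becomes $t\log t-t+1\le(t-1)^2$, and we obtain
\begin{equation}\label{ent}
\tr\tau\log\tau=\tr\tau\log\sigma+\tr\sigma w'+O(\delta^2),\qquad
\tr\rho\log\rho=\tr W\tau\log\tau+\tr\tau w+O(\delta^2).
\end{equation}
Since $t\log^2t\le(t-1)^2$,
\[
\|\tau^{1/2}(\log\tau-\log\sigma)\|_2^2=\sum_{ij}o_{ij}\sigma_jt_{ij}\log^2t_{ij}\le\tr(\tau-\sigma)^2\sigma^{-1}=\tr\sigma w'^2=O(\delta^2).
\]
With \eqref{taumom} this gives $\tr w\tau(\log\tau-\log\sigma)=O(\delta^2)$. We also have $\tr w(\tau-\sigma)=\tr(w\sigma^{1/2}w'\sigma^{1/2})=O(\delta^2)$. Inserting these two estimates in \eqref{ent} proves \eqref{lemB}.

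\end{document}
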